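\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\T}{{\mathcal T}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Symmetry of degeneration from one octahedron]
{Symmetry of degeneration in triangulated categories from one octahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Degeneration of objects in a triangulated category is defined by a
distinguished triangle containing a nilpotent endomorphism of an auxiliary
object, which may be placed on the left or on the right. Saor\'\i n and
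Zimmermann proved that both choices give the same relation for two classes of
categories, using a tower of homotopy pushouts for one class and duality for dg
modules over power series for the other. We obtain their theorem from a single
application of the octahedral axiom. The proof is valid in every triangulated
category, and it produces the new auxiliary object as the cone of an explicit
morphism.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field. An
$A$-module $M$ of dimension $d$ degenerates to $N$ when, in the variety of
$d$-dimensional $A$-modules, the closure of the $GL_d$-orbit of $M$ contains
$N$. By work of Riedtmann \cite{Riedtmann} and Zwara \cite{Zwara2}, this happens
exactly when some finite dimensional module $Z$ fits into an exact sequence
$0\to Z\to M\oplus Z\to N\to 0$. Zwara \cite{Zwara1} also proved, without
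geometry, that one may equally well ask for an exact sequence
$0\to N\to M\oplus Z'\to Z'\to 0$.

Jensen, Su and Zimmermann \cite{JSZ} and Yoshino \cite{Yoshino} carried this
description over to triangulated categories, with distinguished triangles in
place of exact sequences. The requirement that the component $Z\to Z$ be
nilpotent is due to Yoshino, and a geometric counterpart of the resulting
relation was developed in \cite{SZ1}. Once more there is a left and a right
version of the definition. We prove that they always agree.

\begin{Theorem}\label{main}
For objects $M$ and $N$ of any triangulated category $\T$, the following two
conditions are equivalent.
\begin{enumerate}
\item Some distinguished triangle has the form
$$Z_\ell\xrightarrow{\binom{u_\ell}{v_\ell}}M\oplus Z_\ell\lra N\lra Z_\ell[1]$$
with $v_\ell\in\End_\T(Z_\ell)$ nilpotent.
\item Some distinguished triangle has the form
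$$N\lra M\oplus Z_r\xrightarrow{(u_r\;\;v_r)}Z_r\lra N[1]$$
with $v_r\in\End_\T(Z_r)$ nilpotent.
\end{enumerate}
\end{Theorem}

This contains the main result of Saor\'\i n and Zimmermann
\cite[Theorem 1]{SZ2}, which is the same equivalence for a category $\T$, linear
over a commutative ring, under either of two additional assumptions:
\begin{enumerate}
\item[(a)] $\T$ has split idempotents and its objects have (left and right)
artinian endomorphism rings;
\item[(b)] $\T$ consists of the compact objects of a compactly generated
algebraic triangulated category.
\end{enumerate}
Under (a) they adapt Zwara's argument and build a tower of homotopy pushouts,
correcting a morphism at each stage. The tower yields a triangle of the shape (2)
in any $\T$, but it does not show that $v_r$ is nilpotent
\cite[Remark 13]{SZ2}, and Fitting's lemma is needed to finish. Under (b) they
pass to a dg algebra by Keller's theorem, translate the triangle into a dg module
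over a power series algebra by the main theorem of \cite{SZ1}, dualise this
module, and translate back. We know of no other proof of either case, and none of
the general statement. The later paper \cite[Section 1]{SZ3} keeps the two
relations apart for general $\T$.

The proof given here does not distinguish cases, and it uses no induction, no
Fitting decomposition and no enhancement. If $v_\ell^n=0$, we take for $Z_r$ the
cone of the morphism $Z_\ell\to M^n$ with components
$u_\ell,u_\ell v_\ell,\dots,u_\ell v_\ell^{n-1}$. One octahedron gives the
triangle in (2), and two commutative squares of the same octahedron give
$v_r^{2n}=0$.

Section~\ref{triangulated} lists the standard facts on triangulated categories
that are used. Section~\ref{degeneration} fixes the notation for degenerations
and explains what our construction owes to the earlier one.
Section~\ref{proofsection} contains the proof of Theorem~\ref{main} and two
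consequences.

\section{Review on triangulated categories}
\label{triangulated}

From now on $\T$ is a triangulated category with suspension $[1]$. Morphisms are
composed from right to left, and $M^n$ is the direct sum of $n$ copies of $M$.

\subsection{Elementary facts}
The following can be found in \cite[Chapter II, \S 1]{Verdier} or
\cite[Chapter 1]{Neeman}.
\begin{enumerate}
\item[(F1)] The direct sum of two distinguished triangles is distinguished.
\item[(F2)] If $X\to Y\xrightarrow{p}W\xrightarrow{q}X[1]$ is distinguished, then
every morphism $x$ with target $W$ and $qx=0$ is of the form $x=ph$.
\item[(F3)] The category $\T^{op}$ is triangulated, with suspension $[-1]$. Two
morphisms $X\to Y\to W$ begin a distinguished triangle of $\T$ if and only if the
corresponding morphisms $W\to Y\to X$ begin a distinguished triangle of
$\T^{op}$.
\end{enumerate}

\subsection{The octahedral axiom}
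\label{octahedron}
We need the following part of Verdier's axiom (see \cite{Verdier} or
\cite[Proposition 1.4.6]{Neeman}). Let $f\colon X\to Y$ and $g\colon Y\to U$ be
morphisms. Choose any distinguished triangles beginning with $f$, $gf$ and $g$,
and call their third objects $C_f$, $C_{gf}$ and $C_g$. Then there is a
distinguished triangle
$$C_f\lra C_{gf}\xrightarrow{\ b\ }C_g\lra C_f[1]$$
such that the diagram
$$\xymatrix{
X\ar[r]^{gf}\ar[d]_f&U\ar[r]\ar@{=}[d]&C_{gf}\ar[r]\ar[d]^b&X[1]\ar[d]^{f[1]}\\
Y\ar[r]^g&U\ar[r]&C_g\ar[r]&Y[1]}$$
formed with the chosen triangles on $gf$ and $g$ commutes.

\section{Review of left and right degeneration}
\label{degeneration}

\subsection{The two relations}

\begin{Def}
We write $M\leq_\ell N$ if condition (1) of Theorem~\ref{main} holds, and
$M\leq_r N$ if condition (2) holds.
\end{Def}

The relation $\leq_\ell$ is denoted $\leq_{\Delta+\mathrm{nil}}$ in \cite{SZ2}.
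Direct sums and nilpotency are unaffected by reversing arrows. Hence, by (F3),
replacing $\T$ with $\T^{op}$ interchanges the relations $\leq_\ell$ and
$\leq_r$.

\subsection{The tower of pushouts}
\label{tower}
This subsection serves only for comparison and is not used in the proof. Let $N$
be the cone of $\binom uv\colon Z\to M\oplus Z$, where $v^n=0$. For modules,
Zwara \cite{Zwara1} forms iterated pushouts $N=N_1,N_2,\dots$; see also Ringel's
ladder construction \cite{Ringel}. In the triangulated version
\cite[Section 3.2]{SZ2}, the object $N_j$ is shown to be the cone of a morphism
$\binom{\psi_j}{v^j}\colon Z\to M^j\oplus Z$, and $N_n$ serves as the new
auxiliary object.

Unwinding that induction, one finds that $\psi_n$ has components
$u,uv,\dots,uv^{n-1}$; in linear control theory this column is known as Kalman's
observability matrix. So the morphism $\varphi$ below is already implicit in the
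tower, and $N_n\cong\cone(\varphi)\oplus Z$. The new points are that one can
start from $\varphi$ and discard both the tower and the summand $Z$, and that the
resulting endomorphism of $\cone(\varphi)$ is automatically nilpotent. The last
step of the proof is the familiar ghost lemma argument, by which an endomorphism
of a distinguished triangle that is nilpotent on two vertices is nilpotent on the
third.

\section{The case of an arbitrary triangulated category}
\label{proofsection}

\subsection{From left to right with one octahedron}

We prove one implication of Theorem~\ref{main} in a more precise form.

\begin{Theorem}\label{precise}
Let $Z\xrightarrow{\binom uv}M\oplus Z\to N\to Z[1]$ be a distinguished triangle
with $v^n=0$, where $n\geq1$. Let $\varphi\colon Z\to M^n$ have components
$u,uv,\dots,uv^{n-1}$, and complete it to a distinguished triangle
\begin{equation}\label{W}
Z\xrightarrow{\ \varphi\ }M^n\xrightarrow{\ p\ }W\xrightarrow{\ q\ }Z[1].
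\tag{$*$}
\end{equation}
Then there is a distinguished triangle
$N\to W\oplus M\xrightarrow{(w\;\;t)}W\to N[1]$ with $w^{2n}=0$.
\end{Theorem}

\begin{proof}
We identify $M\oplus M^n=M^{n+1}=M^n\oplus M$, keeping the $n+1$ summands in
their order. Put
$$f=\binom uv\colon Z\to M\oplus Z,\qquad
g=1_M\oplus\varphi\colon M\oplus Z\to M\oplus M^n.$$
The components of $gf$ are $u,uv,\dots,uv^{n-1},uv^n$, and the last one is zero.
Thus $gf=\binom\varphi0\colon Z\to M^n\oplus M$. Consider the diagram
$$\xymatrix@C=3.6em@R=2.8em{
Z\ar[r]^-{\binom\varphi0}\ar[d]_f
&M^n\oplus M\ar[r]^-{p\oplus 1_M}\ar@{=}[d]
&W\oplus M\ar[r]^-{(q\;\;0)}\ar@{-->}[d]^{(w\;\;t)}
&Z[1]\ar[d]^{\binom{u[1]}{v[1]}}\\
M\oplus Z\ar[r]_-{1_M\oplus\varphi}
&M\oplus M^n\ar[r]_-{(0\;\;p)}
&W\ar[r]_-{\binom0q}
&M[1]\oplus Z[1].}$$
The upper row is the direct sum of \eqref{W} and $0\to M\xrightarrow{1}M\to0$.
The lower row is the direct sum of $M\xrightarrow{1}M\to0\to M[1]$ and \eqref{W}.
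By (F1) they are distinguished triangles on $gf$ and on $g$. Since $N$ is a cone
of $f$, the octahedral axiom provides a dashed arrow which makes the diagram
commute and lies in a distinguished triangle
$$N\lra W\oplus M\xrightarrow{(w\;\;t)}W\lra N[1].$$

It remains to see that $w^{2n}=0$. Let $s\colon M^n\to M^{n+1}\to M^n$ be the
inclusion of the first $n$ summands followed by the projection onto the last $n$.
This is the shift $(x_1,\dots,x_n)\mapsto(x_2,\dots,x_n,0)$, so $s^n=0$.
Restricting the middle square to the first $n$ summands, and taking the component
$W\to Z[1]$ in the right square, we obtain
$$wp=ps\qquad\text{and}\qquad qw=v[1]\,q.$$
Therefore $w^np=ps^n=0$ and $qw^n=v^n[1]\,q=0$. By (F2) the second equation gives
$w^n=ph$ for some $h\colon W\to M^n$. Now the first gives $w^{2n}=w^nph=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{precise} shows that (1) implies (2): interchange the two summands of
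$W\oplus M$, and take $Z_r=W$, $u_r=t$ and $v_r=w$. By (F3), the implication
$(1)\Rightarrow(2)$ for $\T^{op}$ is the implication $(2)\Rightarrow(1)$ for
$\T$.
\end{proof}

\begin{Rem}
The same two morphisms also settle the module case. Let
$0\to Z\xrightarrow{f}M\oplus Z\to N\to0$ be an exact sequence of modules over a
ring, with $f=\binom uv$ and $v^n=0$. For $0\neq z\in Z$, take $j$ maximal with
$v^jz\neq0$. As $f$ is injective, $uv^jz\neq0$. Hence $\varphi$ and $g$ are
injective. With $W=\coker\varphi$, the exact sequence
$$0\lra\coker f\lra\coker(gf)\lra\coker g\lra0$$
reads $0\to N\to W\oplus M\to W\to0$. Its component $W\to W$ is induced by $s$,
and so is nilpotent.
\end{Rem}

\subsection{Two consequences}

For completeness we deduce the two supplements to the main theorem which appear
in \cite{SZ2}. The first is \cite[Theorem 11]{SZ2}, and the reduction to the
nilpotent case is the usual one (compare \cite[Remark 12]{SZ2}).

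\begin{Cor}
If $\T$ satisfies assumption \textup{(a)} of the introduction, then conditions
\textup{(1)} and \textup{(2)} of Theorem~\ref{main} remain equivalent when
nilpotency is dropped from both.
\end{Cor}

\begin{proof}
Assumption (a) passes to $\T^{op}$. By Theorem~\ref{main} and (F3) it is
therefore enough to show that $M\leq_\ell N$ whenever $N$ is a cone of a morphism
$\binom uv\colon Z\to M\oplus Z$. The ring $R=\End_\T(Z)$ has finite length as a
right module over itself. Fitting's lemma for left multiplication by $v$ gives an
idempotent $e\in R$, commuting with $v$, such that $ve$ is invertible in $eRe$
and $v(1-e)$ is nilpotent. Since idempotents split, we may write
$Z=Z'\oplus Z''$, $v=v'\oplus v''$ and $u=(u'\;\;u'')$, with $v'$ invertible and
$v''$ nilpotent. In the matrix of $Z'\oplus Z''\to M\oplus Z'\oplus Z''$,
subtract $u'(v')^{-1}$ times the second row from the first. This shows that
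$\binom uv$ is isomorphic to the direct sum of the isomorphism $v'$ and
$\binom{u''}{v''}$. So $N$ is also a cone of $\binom{u''}{v''}$.
\end{proof}

The second extends \cite[Corollary 21]{SZ2}, which is the case of the duality
$\mathbb R\!\Hom_A(-,A)$ on perfect dg modules over a dg algebra $A$ with enough
idempotents.

\begin{Cor}
Let $F\colon\T^{op}\to\mathcal S$ be a triangulated functor. If $M\leq_\ell N$ in
$\T$, then $FM\leq_\ell FN$ in $\mathcal S$. The converse holds if $F$ is an
equivalence.
\end{Cor}

\begin{proof}
By Theorem~\ref{main} and (F3), the relation $\leq_\ell$ is the same in $\T$ and
in $\T^{op}$. A triangulated functor preserves direct sums, distinguished
triangles and nilpotency, and hence preserves $\leq_\ell$. Apply this to $F$ and,
for the converse, to a quasi-inverse of $F$.
\end{proof}

\begin{thebibliography}{88}

\bibitem{JSZ}
Bernt Tore Jensen, Xiuping Su and Alexander Zimmermann,
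{\em Degeneration-like orders in triangulated categories},
Journal of Algebra and its Applications {\bf 4} (2005) 587--597.

\bibitem{Neeman}
Amnon Neeman, {\em Triangulated Categories}, Princeton University Press 2001.

\bibitem{Riedtmann}
Christine Riedtmann,
{\em Degenerations for representations of quivers with relations},
Annales Scientifiques de l'\'Ecole Normale Sup\'erieure {\bf 19} (1986) 275--301.

\bibitem{Ringel}
Claus Michael Ringel, {\em The ladder construction of Pr\"ufer modules},
arXiv:0705.3905 (2007).

\bibitem{SZ1}
Manuel Saor\'\i n and Alexander Zimmermann,
{\em An axiomatic approach for degenerations in triangulated categories},
Applied Categorical Structures {\bf 24} (2016) 385--405.

\bibitem{SZ2}
Manuel Saor\'\i n and Alexander Zimmermann,
{\em Symmetry of the definition of degeneration in triangulated categories},
Algebras and Representation Theory, doi:10.1007/s10468-018-9799-z.
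Numbering refers to arXiv:1612.05771 (December 2016).

\bibitem{SZ3}
Manuel Saor\'\i n and Alexander Zimmermann,
{\em Degenerating $0$ in triangulated categories}, arXiv:1901.09713 (2019).

\bibitem{Verdier}
Jean-Louis Verdier,
{\em Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes},
Ast\'erisque {\bf 239}, Soci\'et\'e Math\'ematique de France 1996.

\bibitem{Yoshino}
Yuji Yoshino, {\em Stable degenerations of Cohen--Macaulay modules},
Journal of Algebra {\bf 332} (2011) 500--521.

\bibitem{Zwara1}
Grzegorz Zwara, {\em A degeneration-like order for modules},
Archiv der Mathematik {\bf 71} (1998) 437--444.

\bibitem{Zwara2}
Grzegorz Zwara,
{\em Degenerations of finite-dimensional modules are given by extensions},
Compositio Mathematica {\bf 121} (2000) 205--218.

\end{thebibliography}

\end{document}
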